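# A SHORT PROOF OF THE RATES FOR RIDGE DECONVOLUTION WITH OSCILLATORY ERROR

Claude

*Autonomous unpublished manuscript*

Hall and Meister found the rates at which a ridge estimator recovers a density when the characteristic function of the measurement error has periodically spaced zeros. Their argument locates, one period at a time, the set on which the ridge is active. We give a shorter proof, which groups together frequencies of the same phase. It shows that (a) along each resulting arithmetic progression the problem is one without zeros, governed by a single cut-off; (b) all three rates for ordinary-smooth error, including the logarithmic one, come from one elementary integral over the phase; and (c) the conditions on the ridge say only that two exponents in this integral lie on the same side of 1. The theorem is obtained in full, for the original estimator and classes. A complete proof of the accompanying lower bounds is included.

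**1. Introduction.** The classical theory of density deconvolution, developed by Carroll and Hall [2], Stefanski and Carroll [14] and Fan [5], divides by the characteristic function of the error. Zeros of that function, which occur already for uniform error, require other methods. Devroye [4] obtained consistency in their presence. Hall and Meister [8] introduced a ridge estimator, and in their main result, Theorem 4.2 of [8], they found its convergence rates when the zeros are periodic. For ordinary-smooth error there are three regimes, according as the zeros or the tails dominate, or neither does.

Meister [11] gives an account of the ridge method. Later work on errors with Fourier zeros includes that of Meister [10], Delaigle and Meister [3], Belomestny and Goldenshluger [1] and Goldenshluger and Kim [7]. These papers impose tail or support conditions on the target density, or measure error pointwise, and they use other estimators. We know of no simplification of the argument in [8].

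That argument treats each period separately. The set on which the ridge is active is enclosed between an inner and an outer interval, constructed from tangents and chords of the sine curve, and each construction is valid up to its own threshold index. The bias, the variance inside the set and the variance outside it then lead to three series, each with three cases.

We reverse the order of integration, summing over periods first and integrating over the phase last. With the phase fixed, the sine is a constant. A decreasing power then meets a nondecreasing ridge at one point, and bias and variance can both be read off there. No intervals have to be constructed, and cases are distinguished only once, at the last step.

Folding an integral onto one period is a standard device of Fourier analysis. The closest use of phase averaging in deconvolution that we know is by Johnstone and Raimondo [9]. They study boxcar blur in a periodic white-noise model and also find three regimes. As in [8], they work within blocks of neighboring frequencies and then sum over blocks. Our opening bias–variance bound and our treatment of supersmooth error, both already short in [8], follow that paper and are proved again here. The simplification concerns ordinary-smooth error, where the difficulty of the theorem lies.

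**2. Methodology.** The data are $W_k=X_k+\delta_k$, for $1\le k\le n$, where all the $X_k$ and $\delta_k$ are independent, the $X_k$ have unknown density $f_X$ and the $\delta_k$ have known density $f_\delta$. Put $f^{\rm ft}(t)=\int e^{itx}f(x)\,dx$ and $\hat f_W^{\rm ft}(t)=n^{-1}\sum_k e^{itW_k}$. The estimator of [8] is $\hat f_X=\Re\tilde f_X$, where $r\ge0$ and

$$\tilde f_X(x)=\frac1{2\pi}\int\frac{f_\delta^{\rm ft}(-t)\,|f_\delta^{\rm ft}(t)|^r\,\hat f_W^{\rm ft}(t)}{\{|f_\delta^{\rm ft}(t)|\vee h(t)\}^{r+2}}\,e^{-itx}\,dt. \tag{2.1}$$

Throughout, as in [8], the ridge is

$$h(t)=n^{-\zeta}|t|^\rho,\qquad \zeta>0,\quad\rho\ge0. \tag{2.2}$$

We write $\|\cdot\|$ for the $L_2$ norm.

**3. Theoretical properties.**

3.1. *Upper bounds.* For $\beta>\frac12$ and $C>0$, the classes $\mathcal F^1_{\beta C}$, $\mathcal F^2_{\beta C}$ and $\mathcal F^3_{\beta C}$ consist of the densities $f$ satisfying, respectively,

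$$\int|f^{\rm ft}(t)|^2(1+t^2)^\beta\,dt\le C,$$

$$\int\{|f^{\rm ft}(t)|^2+|f^{\rm ft}(t)|\,|(f^{\rm ft})'(t)|\}(1+t^2)^\beta\,dt\le C, \tag{3.1}$$

$$|f^{\rm ft}(t)|\le C|t|^{-\beta-1/2}\quad\text{for all }t\neq0.$$

In (3.1), $f^{\rm ft}$ may be either everywhere differentiable or locally absolutely continuous; the test densities in [8] require the second reading. In both cases $|f^{\rm ft}|^2$ is locally absolutely continuous (for the first, see Rudin [13], Theorem 7.21).

Fix $\mu\ge1$, $\nu,\lambda,T>0$ and $0<C_1<C_2$. We say that $f_\delta\in\mathcal G_{\nu\mu\lambda}$ if $f_\delta^{\rm ft}$ has no zero in $[-T,T]$ and

$$C_1|\sin\lambda t|^\mu|t|^{-\nu}\le|f_\delta^{\rm ft}(t)|\le C_2|\sin\lambda t|^\mu|t|^{-\nu},\qquad|t|>T. \tag{3.2}$$

The class $\mathcal G'_{d\gamma\mu\lambda}$, where $d,\gamma>0$, is defined in the same way with $\exp(-d|t|^\gamma)$ in place of $|t|^{-\nu}$.

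Put $D=2\beta+2\nu+1$. For errors in $\mathcal G_{\nu\mu\lambda}$, the parameters in (2.2) are any that satisfy

$$\begin{array}{lll}
\dfrac{\mu+\nu}{2\mu-1}<\rho<2\mu\beta-\nu,&\zeta=\dfrac12,&\text{if }D<4\mu\beta,\\[2ex]
\rho=\dfrac{\mu+\nu}{2\mu-1},&\zeta=\dfrac12,&\text{if }D=4\mu\beta,\\[2ex]
2\mu\beta-\nu<\rho<\dfrac{\mu+\nu}{2\mu-1},&\zeta=\dfrac{\nu+\rho}{D},&\text{if }D>4\mu\beta.
\end{array} \tag{3.3}$$

THEOREM 3.1 (Hall and Meister [8], Theorem 4.2). (a) *Let $f_\delta\in\mathcal G_{\nu\mu\lambda}$ and $r>0\vee(\nu^{-1}-1)$, and let $\rho,\zeta$ satisfy* (3.3). *Then, for $j=2,3$,*

$$\sup_{f_X\in\mathcal F^j_{\beta C}}E\|\hat f_X-f_X\|^2=\begin{cases}O(n^{-1/(2\mu)}),&\text{if }D<4\mu\beta,\\ O(n^{-1/(2\mu)}\log n),&\text{if }D=4\mu\beta,\\ O(n^{-2\beta/D}),&\text{if }D>4\mu\beta.\end{cases}$$

(b) *Let $f_\delta\in\mathcal G'_{d\gamma\mu\lambda}$, $r=\rho=0$ and $0<\zeta<\frac14$. Then, for $j=1,2,3$,*

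$$\sup_{f_X\in\mathcal F^j_{\beta C}}E\|\hat f_X-f_X\|^2=O\{(\log n)^{-2\beta/\gamma}\}.$$

The proof explains the three regimes. The choice $\rho=\beta+\frac12$, $\zeta=\frac12$ satisfies (3.3) in every case, and for it our bound (4.4) becomes a constant multiple of

$$\int_0^1(1+nx^{2\mu})^{-2\beta/D}\,dx.$$

Here $x$ is the rescaled distance from a frequency to the nearest zero of $\sin\lambda t$. The integrand is the classical rate $n^{-2\beta/D}$, with the sample size reduced to $nx^{2\mu}$. The zeros slow convergence when $x^{-4\mu\beta/D}$ fails to be integrable at the origin.

3.2. *Lower bounds.* The next result shows that the rates in part (a) are optimal, apart from the logarithm. It is not used in proving Theorem 3.1. Let $\mathcal R_n^j$ be the infimum, over all estimators $\hat f$, of $\sup_{f_X\in\mathcal F^j_{\beta C}}E\|\hat f-f_X\|^2$.

When $j=2$ we assume $C>1$, since otherwise the class is empty. Indeed, $|f^{\rm ft}|^2$ rises from 0 to 1 and returns to 0, so the second term in (3.1) alone contributes at least 1.

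THEOREM 3.2. *Let $\mu\ge1$ and $j=2$ or $3$.* (a) *If, for some $t_0>0$, we have $f_\delta^{\rm ft}(t)=O(|t-t_0|^\mu)$ and $(f_\delta^{\rm ft})'(t)=O(|t-t_0|^{\mu-1})$ as $t\to t_0$, then*

$$\liminf_{n\to\infty}n^{1/(2\mu)}\,\mathcal R_n^j>0.$$

(b) *If $f_\delta\in\mathcal G_{\nu\mu\lambda}$ and $|(f_\delta^{\rm ft})'(t)|\le c|t|^{-\nu}$ for some $c$ and all $t$, then*

$$\liminf_{n\to\infty}n^{2\beta/D}\,\mathcal R_n^j>0.$$

This contains Theorem 4.3 of [8], where upper limits are used and part (b) is stated for $j=3$ and large $C$. The method is that of Fan [5, 6] and of [8]. Our only change is to use one band-limited family, and hence one calculation, for both parts.

**4. Proofs.** The notation $a\lesssim b$ means that $a$ is at most a constant times $b$, and $a\asymp b$ means that also $b\lesssim a$. Constants may depend on $f_\delta$ and the fixed parameters, but not on $n$, $f_X$ or any frequency variable.

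4.1. *Preparatory lemmas.* Define the even functions

$$\phi=|f_\delta^{\rm ft}|,\qquad g=|f_X^{\rm ft}|^2,\qquad v=\frac{\phi^{2r+2}}{(\phi\vee h)^{2r+4}},\qquad \Psi=g\,1(\phi<h)+n^{-1}v.$$

LEMMA 4.1. *Under the conditions of either part of Theorem* 3.1, *for all large $n$,*

$$E\|\hat f_X-f_X\|^2\lesssim n^{-1}+\int_T^\infty\Psi(t)\,dt.$$

PROOF. The multiplier of $\hat f_W^{\rm ft}$ in (2.1) has modulus $v^{1/2}$. For each $n$ this is continuous and of order $\phi^{r+1}$ at infinity, so it is integrable and square-integrable.

At each frequency, the Fourier transform of $\tilde f_X$ has variance at most $v/n$ and mean $\{\phi/(\phi\vee h)\}^{r+2}f_X^{\rm ft}$. The factor in braces lies in $[0,1]$, and equals 1 where $\phi\ge h$. Plancherel's identity therefore gives

$$E\|\hat f_X-f_X\|^2\le E\|\tilde f_X-f_X\|^2\le\frac1\pi\int_0^\infty\Psi(t)\,dt.$$

On $[0,T]$, $\phi$ is bounded away from zero and $h\to0$ uniformly. Hence $\Psi=n^{-1}\phi^{-2}\lesssim n^{-1}$ there, for large $n$. ∎

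Now assume the conditions of part (a), and put $\ell=\pi/\lambda$ and $\kappa=\rho+\nu$. Given a phase $s\in(T,T+\ell]$, define

$$P_s=\{s,s+\ell,s+2\ell,\dots\},\qquad\sigma=C_1|\sin\lambda s|^\mu,\qquad R=R(s)=T\vee(n^\zeta\sigma)^{1/\kappa}.$$

By (3.2), $\sigma t^{-\nu}\le\phi(t)\le(C_2/C_1)\sigma t^{-\nu}$ on $P_s$. The cut-off $R$ is the point at which $\sigma t^{-\nu}$ meets the ridge, or is $T$ if that point comes earlier.

LEMMA 4.2. *For $f_X\in\mathcal F^2_{\beta C}\cup\mathcal F^3_{\beta C}$ and every phase $s$,*

$$\sum_{t\in P_s}\Psi(t)\lesssim R^{-2\beta}+n^{2\zeta-1}R^{1-2\rho}.$$

PROOF. All sums below are over $t\in P_s$. Since $R\ge T$, comparison with an integral gives, for each fixed $\alpha>1$,

$$\sum_{t\le R}1+\sum_{t>R}(R/t)^\alpha\lesssim R. \tag{4.1}$$

Let $H=h(R)$. By the definition of $R$ we have $\sigma R^{-\nu}\le H$, with equality if $R>T$. A point $t\in P_s$ can satisfy $t\le R$ only if $R>T$. Thus, on $P_s$,

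$$\begin{array}{ll}
h(t)\le H\le\phi(t)&\text{if }t\le R,\\[1ex]
h(t)\ge H\ \text{ and }\ \phi(t)\lesssim H(R/t)^\nu&\text{if }t>R.
\end{array} \tag{4.2}$$

*Variance.* By (4.2), $v\le H^{-2}$ for $t\le R$, and $v\lesssim H^{-2}(R/t)^{2(r+1)\nu}$ for $t>R$. As $(r+1)\nu>1$, (4.1) gives $\sum v\lesssim RH^{-2}=n^{2\zeta}R^{1-2\rho}$.

*Bias.* By (4.2), $\phi<h$ only if $t>R$, so it is enough to show that $\sum_{t>R}g(t)\lesssim R^{-2\beta}$. For $\mathcal F^3_{\beta C}$ this is (4.1) with $\alpha=2\beta+1$. For $\mathcal F^2_{\beta C}$ we use, as in [8], the fact that a value of $g$ is at most its mean plus its variation over an adjacent interval:

$$\sum_{t>R}g(t)\le\sum_{t>R}\int_t^{t+\ell}(\ell^{-1}g+|g'|)\le\int_R^\infty(\ell^{-1}g+|g'|)\lesssim R^{-2\beta}.$$

The last step follows from (3.1) and $|g'|\le2|f_X^{\rm ft}|\,|(f_X^{\rm ft})'|$. ∎

4.2. *Proof of Theorem* 3.1(a). The progressions $P_s$ partition $(T,\infty)$, so

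$$\int_T^\infty\Psi(t)\,dt=\int_T^{T+\ell}\sum_{t\in P_s}\Psi(t)\,ds. \tag{4.3}$$

Let $x=2\,{\rm dist}(s,\ell\mathbb Z)/\ell$. When $s$ is uniform on a period, $x$ is uniform on $[0,1]$. Also $|\sin\lambda s|=\sin(\pi x/2)\asymp x$, so that $R\asymp(1+Mx)^{\mu/\kappa}$, where $M=n^{\zeta/\mu}$. Lemmas 4.1 and 4.2 and (4.3) now give

$$E\|\hat f_X-f_X\|^2\lesssim n^{-1}+A(p)+n^{2\zeta-1}A(q), \tag{4.4}$$

where $p=2\beta\mu/\kappa$, $q=(2\rho-1)\mu/\kappa$ and, for fixed real $u$,

$$A(u)=\int_0^1(1+Mx)^{-u}\,dx\asymp\begin{cases}M^{-1},&\text{if }u>1,\\M^{-1}\log M,&\text{if }u=1,\\M^{-u},&\text{if }u<1.\end{cases}$$

Observe that

$$\kappa(p-1)=2\mu\beta-\nu-\rho,\qquad\kappa(q-1)=(2\mu-1)\rho-\mu-\nu.$$

Hence, in the three cases of (3.3), $p$ and $q$ are respectively both greater than 1, both equal to 1, and both less than 1.

In the first two cases $\zeta=\frac12$, so $n^{2\zeta-1}=1$ and $M^{-1}=n^{-1/(2\mu)}$. In the third case $\zeta=\kappa/D$, so $M^{-p}=n^{2\zeta-1}M^{-q}=n^{-2\beta/D}$. Substitution in (4.4) gives the three rates. ∎

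4.3. *Proof of Theorem* 3.1(b). Here $v\le n^{4\zeta}\phi^2$, so $n^{-1}\int v\lesssim n^{4\zeta-1}$. Put $N=\{(\zeta\log n)/(2d)\}^{1/\gamma}$. In each of the three classes, $\int_N^\infty g\lesssim N^{-2\beta}$.

On $(T,N]$ we have $\phi(t)\ge C_1n^{-\zeta/2}|\sin\lambda t|^\mu$. There, $\phi<h$ forces $|\sin\lambda t|\lesssim n^{-\zeta/(2\mu)}$, which confines $t$ to a set of measure $O(Nn^{-\zeta/(2\mu)})$. Since $g\le1$, Lemma 4.1 yields

$$E\|\hat f_X-f_X\|^2\lesssim n^{4\zeta-1}+Nn^{-\zeta/(2\mu)}+N^{-2\beta}\lesssim(\log n)^{-2\beta/\gamma}.\qquad∎$$

This completes the proof of Theorem 3.1.

4.4. *Proof of Theorem* 3.2. Let $w$ be the average of the translates, by $\pm\pi/2$, of the density $(1-\cos x)/(\pi x^2)$. The two numerators are $1\pm\sin x$, so

$$w(x)\ge\pi^{-1}(|x|+\pi/2)^{-2}. \tag{4.5}$$

The transform $B(t)=w^{\rm ft}(t)=(1-|t|)_+\cos(\pi t/2)$ is even and Lipschitz, and decreases from 1 to 0 on $[0,1]$. In particular, $\int B^2\le2$ and $\int B|B'|=1$.

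Take $\omega=t_0$ in part (a) and $\omega=1$ in part (b). Let $\varepsilon_0\le1\wedge(\omega/2)$ and $\eta_0\le\frac12$ be small positive constants. Given $\varepsilon\in(0,\varepsilon_0]$ and an integer $m\ge1$, put $\eta=\eta_0m^{-\beta-1/2}$, $\omega_k=(m+k-1)\omega$ and

$$\Delta_k(x)=\eta\varepsilon w(\varepsilon x)\cos(\omega_kx),\qquad f_\theta(x)=\varepsilon w(\varepsilon x)+\sum_{k=1}^m\theta_k\Delta_k(x),\qquad\theta\in\{0,1\}^m.$$

The transform of $\varepsilon w(\varepsilon x)$ is $B(t/\varepsilon)$, and that of $\Delta_k$ is the sum of the two bumps $\frac12\eta B\{(t\pm\omega_k)/\varepsilon\}$. None of these bumps overlap. Hence the $\Delta_k$ integrate to zero and are orthogonal, with $\|\Delta_k\|^2=\frac12\eta^2\varepsilon\|w\|^2$. Since $m\eta\le\frac12$, each $f_\theta$ is a density, and $f_\theta(x)\ge\frac12\varepsilon w(\varepsilon x)$.

Adding the contributions of the bumps, we find that the integral in (3.1) is at most $(1+2\varepsilon_0)(1+\varepsilon_0^2)^\beta+O(\eta_0^2)$. Likewise, $|t|^{\beta+1/2}|f_\theta^{\rm ft}(t)|\le\varepsilon_0^{\beta+1/2}+O(\eta_0)$. Both bounds are uniform in $m$, $\varepsilon$ and $\theta$, so we can fix $\varepsilon_0$ and $\eta_0$ such that every $f_\theta$ lies in $\mathcal F^j_{\beta C}$.

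Next, restrict the convolution integral to a fixed bounded set carrying half the mass of $f_\delta$. By (4.5), this gives $\varepsilon/(1+\varepsilon^2x^2)\lesssim(f_\theta*f_\delta)(x)$. Suppose that $\theta$ and $\theta'$ differ only in coordinate $k$, and put $U=\Delta_k^{\rm ft}f_\delta^{\rm ft}$. Plancherel's identity and the product rule give

$$\begin{aligned}
\chi^2(f_{\theta'}*f_\delta,\,f_\theta*f_\delta)&\lesssim\varepsilon^{-1}\int(1+\varepsilon^2x^2)(\Delta_k*f_\delta)^2(x)\,dx\\
&\lesssim\varepsilon^{-1}\int(|U|^2+\varepsilon^2|U'|^2)\\
&\lesssim\eta^2\operatorname*{ess\,sup}_{|t-\omega_k|\le\varepsilon}\{\phi(t)^2+\varepsilon^2|(f_\delta^{\rm ft})'(t)|^2\}.
\end{aligned} \tag{4.6}$$

For part (a) choose $m=1$ and $\varepsilon=n^{-1/(2\mu)}$. For part (b) choose $m=\lceil n^{1/D}\rceil$ and $\varepsilon=\varepsilon_0$. For large $n$ the hypotheses make $U$ Lipschitz, which justifies (4.6), and they bound its right-hand side by $O(\varepsilon^{2\mu})$ and $O(m^{-D})$, respectively. Both are $O(n^{-1})$. Kullback–Leibler divergence is additive over observations and is at most $\chi^2$. So the laws of the sample under neighboring values of $\theta$ have divergence at most a constant, $a$, say.

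Assouad's lemma (Tsybakov [15], Theorem 2.12) states that, under this condition, every estimator $\hat\theta$ satisfies

$$\max_\theta E_\theta\sum_k1(\hat\theta_k\ne\theta_k)\ge\tfrac14me^{-a}.$$

Given $\hat f$, let $f_{\hat\theta}$ be a member of the family nearest to it in $L_2$. Then $\|f_{\hat\theta}-f_\theta\|\le2\|\hat f-f_\theta\|$, and orthogonality gives

$$m^{-2\beta}\varepsilon\asymp m\eta^2\varepsilon\lesssim\mathcal R_n^j.$$

The left-hand side is of order $n^{-1/(2\mu)}$ in part (a) and $n^{-2\beta/D}$ in part (b). ∎
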